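\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\M{\mathcal M}

\begin{document}
\title{Recovering the phase function from angularly averaged transport measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-dependent linear transport equation in a convex domain, probed by boundary sources and detectors that have no angular resolution. Existing uniqueness results for such data take the phase function as given. We show that it can be recovered, with no smallness assumption, when the scattering kernel is known in an arbitrarily thin boundary layer. In dimension three, absorption, scattering and the Henyey--Greenstein anisotropy factor are determined as three independent smooth functions of position, with H\"older stability. In every dimension $n\ge2$, an arbitrary phase function is determined if the kernel is piecewise analytic in space. The stability result comes from a term of the early-time asymptotics in which single and double scattering have the same size and the same sign.
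\end{abstract}

\section{Introduction}

In optical tomography and remote sensing, a medium $X\subset\R^n$ is described by an attenuation $\sigma(x)$ and a scattering kernel $k(x,v\cdot v')$. The kernel is the rate at which a particle located at $x$ turns from direction $v'$ to direction $v$. Its dependence on $v\cdot v'$ is the phase function, which reflects the size and nature of the scatterers. In tissue optics one usually adopts the Henyey--Greenstein law \cite{HG}. The medium is then given by an absorption coefficient $\sigma_a(x)$, a scattering coefficient $\sigma_s(x)$ and an anisotropy factor $g(x)$.

Many instruments can neither emit nor detect in a chosen direction. They record only where a particle enters, where it leaves, and how long it travels. We ask whether these data determine the phase function. In the diffusion approximation they do not, since $\sigma_s$ and $g$ enter only through $\sigma_s(1-g)$; see \cite{AS,WPW}. For the transport equation we give two positive answers. First, for $n\ge3$, the data determine $\sigma$, the amplitude of $k$ and a spatially varying shape parameter, with H\"older stability, for every monotone one-parameter family of phase functions. This covers $(\sigma_a,\sigma_s,g)$. Second, no parametric model is needed when $k$ is piecewise analytic in $x$ with unknown interfaces, or when all the scatterers share one unknown phase function.

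With angularly resolved sources and detectors, general kernels were recovered by Choulli and Stefanov \cite{CS1,CS2}, and stability in the time-dependent case was proved in \cite{BJ2}. The closest earlier work on the present data is that of Bal and Jollivet \cite{BJ1}. They recover $\sigma$ and the spatial factor of $k$ when the phase function is known, $k$ vanishes near $\pa X$ (except in a disc), and $\pa X$ is analytic or close to analytic. We use their separation of the ballistic part, and the first formula of Theorem \ref{th:asym} is a version of their weighted ray transform. Averaged data are studied in the time-harmonic regime in \cite{BJLM,BM} and in the stationary regime in \cite{BLM,L}, where the unknown part of the kernel is again its spatial factor. The factor $g$ has been recovered from internal photoacoustic data with angularly resolved illuminations \cite{BJJ}, and numerically from boundary data \cite{AFA}. We know of no earlier uniqueness theorem for the phase function when both sources and detectors are angularly averaged. A survey of the subject is \cite{B}.

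Section \ref{sec:forward} describes the forward problem and the data. Section \ref{sec:moments} introduces exponential moments of the data and states their asymptotic properties (Theorems \ref{th:asym} and \ref{th:touch}). The main results are in section \ref{sec:results} (Theorem \ref{th:main}, Corollary \ref{cor:HG} and Theorems \ref{th:pa}--\ref{th:sep}). Proposition \ref{prop:id} and Lemma \ref{lem:w} are proved in section \ref{sec:pw}, Theorems \ref{th:asym} and \ref{th:touch} in section \ref{sec:pasym}, Lemma \ref{lem:ray} in section \ref{sec:pray}, and the main results in section \ref{sec:pmain}.

The earliest scattered particles see only the forward value $k(x,1)$. The shape of the phase function appears at the next order, and there multiple scattering can no longer be discarded. A particle may be deflected twice through large angles, at two nearby points, and resume its original direction with little delay. We compute this contribution exactly for the difference of two media. For a monotone family it adds to the single scattering contribution, and the sum is a ray transform of the unknown parameter with a positive weight. This is why no smallness of $k$ is required.

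\section{The forward problem and the averaged kernel}
\label{sec:forward}
\subsection{The transport equation}

Let $X\subset\R^n$, $n\ge2$, be bounded, open and convex, with $C^\infty$ boundary, outward normal $\nu$ and diameter $D$. Let $\Sp$ be the unit sphere and $\Gamma_\pm=\{(x,v)\in\pa X\times\Sp:\pm\nu(x)\cdot v>0\}$. We equip $\Gamma_\pm$ with $d\xi=|\nu\cdot v|\,d\mu\,dv$, where $\mu$ is the surface measure. For $(y,v)\in X\times\Sp$, define $\tau_\pm(y,v)>0$ by
\[
x_\pm(y,v):=y\pm\tau_\pm(y,v)v\in\pa X.
\]
Lines through interior points meet $\pa X$ transversally, so $\tau_\pm\in C^\infty(X\times\Sp)$.

Fix $N\ge1$. A pair of nonnegative Borel functions $(\sigma,k)$ is \emph{admissible} if
\[
\sigma(x)\le N,\qquad \|k(x,\cdot)\|_{C^1[-1,1]}\le N,\qquad x\in X.
\]
We write $Ku(x,v)=\int_\Sp k(x,v\cdot v')u(x,v')\,dv'$. The source profile $S$ and the detector profile $W$ are fixed positive functions in $C^\infty(\pa X\times\Sp)$, for instance $S=W=1$. For a source $\phi(t,x)$, let $u$ solve
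\[
\pa_tu+v\cdot\nabla_xu+\sigma u=Ku,\qquad u|_{\Gamma_-}=S\phi,\qquad u|_{t=0}=0.
\]
The measurement is
\[
A\phi(t,x)=\int_{\nu(x)\cdot v>0}u(t,x,v)W(x,v)\,\nu(x)\cdot v\,dv,\qquad (t,x)\in(0,T)\times\pa X.
\]

Throughout the paper, $(\sigma,k)$ and $(\tilde\sigma,\tilde k)$ are admissible, $T>D$, and
\begin{equation}\label{eq:layer}
f(x,s):=k(x,s)-\tilde k(x,s)=0\quad\text{for }x\notin Z.
\end{equation}
Here $Z$ is any compact convex subset of $X$. We set $\delta=\operatorname{dist}(Z,\pa X)$ and $Z_1=\{y\in X:\operatorname{dist}(y,\pa X)\ge\delta/2\}$. The kernels need not vanish outside $Z$. Constants $C,c,\alpha>0$ may change from line to line. They depend only on $X,Z,S,W,T,N$ and on the data listed in each statement.

\subsection{The kernel of the measurement operator}

The collision expansion of $u$ (see \cite{BJ1,CS1}) gives
\[
\int\psi\,A\phi\,dt\,d\mu=\iint\psi(t+t',x)\,\phi(t',x')\,dt'\,\gamma(dt,dx,dx'),
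\]
where $\gamma=\sum_{j\ge0}\gamma_j$ is a nonnegative measure on $[0,\infty)\times\pa X\times\pa X$. To describe $\gamma_j$, consider a broken ray that starts at $y_0=x'$, has vertices $y_i=y_{i-1}+r_iv_{i-1}\in X$ for $1\le i\le j$, and leaves $X$ at $x$ in direction $v_j$. Let $L$ be its length and $\mathcal A$ the integral of $\sigma$ along it. Then
\begin{equation}\label{eq:gamma}
\int F\,d\gamma_j=\int F(L,x,x')S(x',v_0)W(x,v_j)e^{-\mathcal A}\prod_{i=1}^jk(y_i,v_{i-1}\cdot v_i)\,dr_i\,dv_i\;d\xi(x',v_0).
\end{equation}
In particular $t\ge|x-x'|$ on the support of $\gamma$. With $\la_0=N|\Sp|+1$, summing a geometric series gives $\int e^{-\la_0t}d\gamma\le C$. Hence
\begin{equation}\label{eq:tail}
\int_{t\ge T}e^{-\la t}\,d\gamma\le Ce^{-\la T},\qquad\la\ge\la_0.
\end{equation}

We measure the difference of the data by the total variation
\[
\ep:=|\gamma-\tilde\gamma|\big([0,T)\times\pa X\times\pa X\big).
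\]
It satisfies $\ep\le\mu(\pa X)\|A-\tilde A\|$, where the norm is that of operators from $L^1((0,1)\times\pa X)$ to $L^1((0,T)\times\pa X)$. To see this, test $\gamma-\tilde\gamma$ against a continuous function, using sources that concentrate at $t'=0$ on the cells of a fine partition of $\pa X$.

The attenuation is recovered from the ballistic part, as in \cite{BJ1}.

\begin{lemma}\label{lem:sigma}
If $\ep=0$, then $\sigma=\tilde\sigma$ a.e. If $\sigma$ and $\tilde\sigma$ are $N$-Lipschitz, then $\|\sigma-\tilde\sigma\|_\infty\le C\ep^{1/(n+1)}$.
\end{lemma}
\begin{proof}
Almost every broken ray with $j\ge1$ is longer than its chord. Thus $\gamma_0$ is the restriction of $\gamma$ to $\{t=|x-x'|\}$. Let $F=\sigma-\tilde\sigma$, extended by zero. By \eqref{eq:gamma}, the X-ray transform of $F$ has $L^1(\Gamma_-,d\xi)$ norm at most $C\ep$. The Fourier slice theorem gives $\int_\Sp|\hat F(\varrho\theta)|\,d\theta\le C\ep$ for all $\varrho>0$, which proves the first claim. It also shows that the mollification of $F$ at scale $h$ is bounded by $C\ep h^{-n}$. Since $X$ is convex, every point of $X$ lies within distance $Ch$ of a ball of radius $h$ contained in $X$, for small $h$. In the Lipschitz case we obtain $\|F\|_\infty\le C(h+\ep h^{-n})$, and we optimize in $h$.
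\end{proof}

\section{Exponential moments of the averaged kernel}
\label{sec:moments}
\subsection{An integral identity}

Let $c_0=\delta/(4D)$. Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,c_0]$ and equals $1$ on $[2c_0,\infty)$. For $y\in Z$ the ball $B(y,\delta)$ lies in $X$, and so
\begin{equation}\label{eq:transv}
\pm\nu(x_\pm(y,v))\cdot v\ge4c_0,\qquad (y,v)\in Z\times\Sp.
\end{equation}
Let $\la\ge\la_0$, $\kappa=(\la/2\pi)^{(n-1)/2}$ and $\om,\om'\in\Sp$. Let $a$ be a Borel function on $\pa X$ with $|a|\le1$. We define
\[
\M=\kappa^2\int e^{-\la(t-\om\cdot x+\om'\cdot x')}a(x')\,\chi(-\nu(x')\cdot\om')\,\chi(\nu(x)\cdot\om)\,d(\gamma-\tilde\gamma).
\]
When $\om=\om'$, the exponential is at most $1$ on the supports of $\gamma$ and $\tilde\gamma$. By \eqref{eq:tail},
\begin{equation}\label{eq:Mbound}
|\M|\le C\la^{n-1}\big(\ep+e^{-\la(T-D)}\big)\qquad\text{if }\om=\om'.
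\end{equation}

Let $w$ and $w^*$ be the bounded solutions of
\begin{align}
v\cdot\nabla w+\big(\sigma+\la(1-\om'\cdot v)\big)w&=Kw,& w|_{\Gamma_-}&=\kappa\,a\,\chi(-\nu\cdot\om')S,\label{eq:w}\\
-v\cdot\nabla w^*+\big(\tilde\sigma+\la(1-\om\cdot v)\big)w^*&=\tilde Kw^*,& w^*|_{\Gamma_+}&=\kappa\,\chi(\nu\cdot\om)W.\label{eq:wstar}
\end{align}
The following identity is of the type used by Alessandrini \cite{A}.

\begin{proposition}\label{prop:id}
The solutions $w$ and $w^*$ exist and are unique, and
\begin{equation}\label{eq:id}
\M=\int_Xe^{\la(\om-\om')\cdot y}\Big(J(y)-(\sigma-\tilde\sigma)(y)\int_\Sp ww^*\,dv\Big)dy,
\end{equation}
where
\[
J(y)=\iint_{\Sp\times\Sp}f(y,v\cdot v')\,w(y,v')\,w^*(y,v)\,dv'\,dv.
\]
\end{proposition}

\subsection{Structure of the solutions}

Put $q=q(v)=1-\om'\cdot v=\frac12|v-\om'|^2$ and
\[
b(y,v)=a(x_-)\,\chi(-\nu(x_-)\cdot\om')\,S(x_-,v)\,e^{-\int_0^{\tau_-}\sigma(y-rv)dr},
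\]
where $x_-$ and $\tau_-$ are evaluated at $(y,v)$.

\begin{lemma}\label{lem:w}
There is $\la_1\ge\la_0$ such that, for $\la\ge\la_1$, we have $|w|\le C\kappa$ on $X\times\Sp$. On $Z_1\times\Sp$ we have $w=w_0+w_1+w_2$, where
\begin{gather}
w_0=\kappa\,b\,e^{-\la q\tau_-},\qquad
w_1=\int_0^{\delta/4}e^{-\la qr-\int_0^r\sigma(y-r'v)dr'}(Kw)(y-rv,v)\,dr,\label{eq:w01}\\
|w_1|\le\frac C{1+\la q},\qquad |w_2|\le C\la^{-1/2}\kappa\,e^{-\delta\la q/4}.\label{eq:w12}
\end{gather}
\end{lemma}

Thus $w$ consists of a beam $w_0+w_2$ of angular width $\la^{-1/2}$ and a wide halo $w_1$. The function $w^*(y,-v)$ solves a problem of the form \eqref{eq:w} with direction $-\om$. The lemma therefore gives a corresponding decomposition $w^*=w_0^*+w_1^*+w_2^*$, with $q=1-\om\cdot v$.

\subsection{Asymptotics of the moments}

We first take $\om=\om'$. Let $\pi_\om$ be the orthogonal projection onto $\om^\perp$. We call $\psi:\om^\perp\to\R$ a \emph{test function} if it is $1$-Lipschitz and $|\psi|\le1$. Write
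\begin{equation}\label{eq:f01}
f(y,s)=f_0(y)+(1-s)f_1(y,s),\qquad f_0(y)=f(y,1).
\end{equation}
With $x_\pm$ and $\tau_\pm$ evaluated at $(y,\om)$, define
\begin{align}
\vartheta(y,\om)&=\frac{S(x_-,\om)W(x_+,\om)}{(\tau_-\tau_+)^{(n-1)/2}}\,e^{-\int_0^{\tau_-}\sigma(y-r\om)dr-\int_0^{\tau_+}\tilde\sigma(y+r\om)dr},\nonumber\\
Q(y,\om)&=\frac{n-1}2\Big(\frac1{\tau_-}+\frac1{\tau_+}\Big)f_1(y,1)+\int_\Sp\big((k+\tilde k)f_1\big)(y,\om\cdot v)\,dv.\label{eq:Q}
\end{align}

\begin{theorem}\label{th:asym}
Assume that $\sigma$ and $\tilde\sigma$ are $N$-Lipschitz. Let $\om=\om'$, $\la\ge\la_1$ and $a=\psi\circ\pi_\om$, where $\psi$ is a test function. Then
\begin{equation}\label{eq:order0}
\Big|\M-\int_Z\psi(\pi_\om y)\,\vartheta f_0\,dy\Big|\le C\big(\la^{-1/2}+\la^{n-1}\|\sigma-\tilde\sigma\|_\infty\big).
\end{equation}
If in addition $n\ge3$ and $k,\tilde k$ have norm at most $N$ in $C^2(\bar X\times[-1,1])$, then
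\begin{equation}\label{eq:order1}
\Big|\la\M-\int_Z\psi(\pi_\om y)\,\vartheta Q\,dy\Big|\le C\big(\la^{-1/2}+\la\|f_0\|_\infty+\la^n\|\sigma-\tilde\sigma\|_\infty\big).
\end{equation}
\end{theorem}

The first term of $Q$ comes from single scattering. The second comes from pairs of nearby collisions. When $f_0=0$ it equals $\int_\Sp(k^2-\tilde k^2)(y,\om\cdot v)(1-\om\cdot v)^{-1}dv$.

Taking $\om\ne\om'$ gives access to all scattering angles, at the outer edge of the support of $f$. Here the exponential weight plays the same role as in Ikehata's enclosure method \cite{I}.

\begin{theorem}\label{th:touch}
Assume $T>2D$ and $\ep=0$. Let $Y\subset Z$ be compact, with $f(y,\cdot)=0$ for a.e.\ $y\notin Y$. Let $\eta\in\Sp$ be such that $\eta\cdot y$ has a unique maximizer $y_0$ on $Y$. Suppose that
\[
f(y,s)=\Theta(y)h(y,s)\quad\text{for a.e.\ $y$ near $y_0$},
\]
where $\Theta\ge0$ is bounded and has positive integral over every neighborhood of $y_0$, and $y\mapsto h(y,\cdot)\in C^1[-1,1]$ is continuous at $y_0$. Then $h(y_0,\cdot)=0$.
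\end{theorem}

\section{Uniqueness and stability results}
\label{sec:results}
\subsection{Monotone families of phase functions}

Let $I$ be a compact interval. We call a nonnegative $p\in C^\infty(I\times[-1,1])$ a \emph{monotone family} if
\begin{equation}\label{eq:mono}
p(\beta,1)=1,\qquad\pa_\beta p(\beta,s)\le0,\qquad\pa_\beta\pa_sp(\beta,1)>0.
\end{equation}
In words, the phase functions are normalized in the forward direction and become more peaked as $\beta$ increases. On suitable intervals $I$, examples are $(1+\beta(1-s))^{-\ell}$ with $\ell>0$, $e^{-\beta(1-s)}$, and the linear law $1-\beta(1-s)$.

\begin{theorem}\label{th:main}
Let $n\ge3$, let $p$ be a monotone family, and let
\[
k(x,s)=\rho(x)\,p(\beta(x),s),\qquad\tilde k(x,s)=\tilde\rho(x)\,p(\tilde\beta(x),s).
\]
Assume \eqref{eq:layer}, and that $\sigma,\rho,\beta,\tilde\sigma,\tilde\rho,\tilde\beta$ have norm at most $N$ in $C^3(\bar X)$. There are $C,\alpha>0$, depending only on $X,Z,S,W,T,N,p$, such that
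\[
\|\sigma-\tilde\sigma\|_\infty+\|\rho-\tilde\rho\|_\infty+\|\rho(\beta-\tilde\beta)\|_\infty\le C\ep^\alpha.
\]
In particular, $A=\tilde A$ implies $\sigma=\tilde\sigma$ and $k=\tilde k$.
\end{theorem}

The factor $\rho$ in the last term is needed, because $\beta$ has no effect where $\rho=0$.

\begin{corollary}\label{cor:HG}
Let $n=3$ and $g_0<1$. Consider two media of the form
\[
\sigma=\sigma_a+\sigma_s,\qquad k(x,s)=\frac{\sigma_s(x)}{4\pi}\,\frac{1-g(x)^2}{\big(1+g(x)^2-2g(x)s\big)^{3/2}},
\]
with $\sigma_a,\sigma_s\ge0$ and $|g|\le g_0$. Assume \eqref{eq:layer}, and that all the coefficients have norm at most $N$ in $C^3(\bar X)$. Then, with constants that also depend on $g_0$,
\[
\|\sigma_a-\tilde\sigma_a\|_\infty+\|\sigma_s-\tilde\sigma_s\|_\infty+\|\sigma_s(g-\tilde g)\|_\infty\le C\|A-\tilde A\|^\alpha.
\]
\end{corollary}

The proof of Theorem \ref{th:main} uses the following estimate for weighted ray transforms.

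\begin{lemma}\label{lem:ray}
Let $n\ge3$ and $N'\ge1$. Let $\varpi\ge1/N'$ have norm at most $N'$ in $C^3(Z_1\times\Sp)$. Let $F$ be an $N'$-Lipschitz function on $\R^n$ supported in $Z$. Suppose that
\[
\Big|\int\psi(\pi_\om y)\,\varpi(y,\om)F(y)\,dy\Big|\le E
\]
for all $\om\in\Sp$ and all test functions $\psi$. Then $\|F\|_\infty\le CE^\alpha$, where $C$ and $\alpha$ depend only on $X,Z,N'$.
\end{lemma}

The ideas behind this lemma are known: inversion on small discs \cite{LB,MQ}, angular Fourier expansion of the weight \cite{Ku}, and layer stripping in dimension $n\ge3$ \cite{Il,UV}. We include a short proof because we need constants that are uniform in the weight.

\subsection{Arbitrary phase functions}

We say that $k$ is \emph{piecewise analytic} if the following holds for some finite family of pairwise disjoint, compact, connected, real analytic hypersurfaces without boundary, contained in $Z$. On each component $O$ of their complement in $X$, the map $x\mapsto k(x,\cdot)\in C^1[-1,1]$ has a real analytic extension to a neighborhood of $\bar O\cap X$. No analyticity in the angle is required. Piecewise analytic coefficients were treated for the conductivity equation by Kohn and Vogelius \cite{KV}.

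\begin{theorem}\label{th:pa}
Let $n\ge2$ and $T>2D$. Assume \eqref{eq:layer}, and that $k$ and $\tilde k$ are piecewise analytic, possibly with different hypersurfaces. If $A=\tilde A$, then $\sigma=\tilde\sigma$ and $k=\tilde k$ a.e.
\end{theorem}

The attenuation is only assumed bounded in Theorem \ref{th:pa}. The next result concerns product kernels in which both factors are unknown.

\begin{theorem}\label{th:sep}
Let $n\ge3$, $T>2D$ and $\sigma,\tilde\sigma\in C^3(\bar X)$. Let $k=\rho(x)p(s)$ and $\tilde k=\tilde\rho(x)\tilde p(s)$, where $\rho\not\equiv0$ and $\tilde\rho$ are Lipschitz and supported in $Z$, and $p,\tilde p\in C^1[-1,1]$ satisfy $p(1)=\tilde p(1)=1$. If $A=\tilde A$, then $\sigma=\tilde\sigma$, $\rho=\tilde\rho$ and $p=\tilde p$.
\end{theorem}

\begin{remark}\rm
We do not prove uniqueness for a kernel that is an arbitrary smooth function of both $x$ and $s$. We also leave open Theorem \ref{th:main} for $n=2$, where a ray transform with a smooth positive weight can have a kernel \cite{Bo}.
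\end{remark}

\section{Proof of Proposition \ref{prop:id} and Lemma \ref{lem:w}}
\label{sec:pw}

\begin{proof}[Proof of Proposition \ref{prop:id}]
Set $U=e^{-\la\om'\cdot y}w$ and $U^*=e^{\la\om\cdot y}w^*$. The equations in \eqref{eq:w} and \eqref{eq:wstar} become
\[
v\cdot\nabla U+(\sigma+\la)U=KU,\qquad -v\cdot\nabla U^*+(\tilde\sigma+\la)U^*=\tilde KU^*.
\]
Since $\la>N|\Sp|$, their integrated forms are contractions in $L^\infty$. This gives existence and uniqueness. Integrating $v\cdot\nabla(UU^*)$ along chords and using the symmetry of $\tilde K$, we get
\begin{equation}\label{eq:green}
\int_{\Gamma_+}UU^*d\xi-\int_{\Gamma_-}UU^*d\xi=\int_{X\times\Sp}\big((K-\tilde K)U-(\sigma-\tilde\sigma)U\big)U^*\,dy\,dv.
\end{equation}
By \eqref{eq:gamma} and the Neumann series for $U$, the integral over $\Gamma_+$ is the contribution of $\gamma$ to $\M$. The integral over $\Gamma_-$ does not depend on $(\sigma,k)$. Applying \eqref{eq:green} with $(\sigma,k)=(\tilde\sigma,\tilde k)$ shows that it is the contribution of $\tilde\gamma$. This proves \eqref{eq:id}.
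\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:w}]
We use the elementary bounds
\begin{equation}\label{eq:elem}
\int_\Sp e^{-rq}dv\le C(1+r)^{-(n-1)/2}\quad(r\ge0),\qquad\int_\Sp\frac{dv}{1+\la q}\le C\la^{-1/2}.
\end{equation}
Let
\[
B=\{x'\in\pa X:\nu(x')\cdot\om'\le-c_0\},\quad d(y)=\operatorname{dist}(y,B),\quad\Phi=(\la^{-1}+d)^{-(n-1)/2}.
\]
Then $\Phi\le C\kappa$. We call $v$ \emph{near} if $|v-\om'|\le c_0/2$, and \emph{far} otherwise.

Let $v$ be near, $y\in X$ and $x'\in B$. Convexity gives $\nu(x')\cdot(x_-(y,v)-x')\le0$. Therefore
\[
|y-x'|\ge-\nu(x')\cdot(y-x')\ge-\tau_-\,\nu(x')\cdot v\ge\tfrac12c_0\tau_-.
\]
Thus $d(y)\ge\frac12c_0\tau_-(y,v)$. Applying this at each point of the ray, we obtain
\begin{equation}\label{eq:rayPhi}
\int_0^{\tau_-}\Phi(y-rv)\,dr\le\int_0^D\big(\la^{-1}+\tfrac12c_0r\big)^{-\frac{n-1}2}dr\le C\kappa\la^{-1/2}\qquad(v\text{ near}).
\end{equation}

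We claim that
\begin{equation}\label{eq:schur}
\int_\Sp\int_0^{\tau_-}e^{-\la qr}\Phi(y-rv)\,dr\,dv\le C\la^{-1/2}\Phi(y),\qquad y\in X.
\end{equation}
For far $v$ we have $q\ge c_0^2/8$ and $\Phi(y-rv)\le(1+\la r)^{(n-1)/2}\Phi(y)$. These directions contribute at most $C\la^{-1}\Phi(y)$. For near $v$ and $r\le d(y)/2$ we have $\Phi(y-rv)\le C\Phi(y)$, and \eqref{eq:elem} gives a contribution of at most $C\la^{-1/2}\Phi(y)$. For near $v$ and $r>d(y)/2$, the bounds \eqref{eq:rayPhi} and \eqref{eq:elem} give
\[
C\kappa\la^{-1/2}\int_\Sp e^{-\la qd(y)/2}dv\le C\la^{-1/2}\Phi(y).
\]
This proves \eqref{eq:schur}.

The integrated form of \eqref{eq:w} is
\begin{equation}\label{eq:duh}
w=w_0+\int_0^{\tau_-}e^{-\la qr-\int_0^r\sigma(y-r'v)dr'}(Kw)(y-rv,v)\,dr.
\end{equation}
If $w_0(y,v)\ne0$, then $x_-\in B$ and so $\tau_-\ge d(y)$. Hence $\int|w_0|\,dv\le C\Phi$. The quantity $R=\sup_X\Phi^{-1}\int|w|\,dv$ is finite, and $|Kw|\le NR\Phi$. By \eqref{eq:schur}, $R\le C+C\la^{-1/2}R$. For large $\la$ this gives $R\le C$, so that $|Kw|\le C\Phi$ and $|w|\le C\kappa$.

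Now let $y\in Z_1$. We split the integral in \eqref{eq:duh} at $r=\delta/4$ and call the two parts $w_1$ and $w_2$. In the first part $\Phi\le C$, which gives the bound on $w_1$. In the second part we factor out $e^{-\delta\la q/4}$. We then use \eqref{eq:rayPhi} if $v$ is near, and $\Phi\le C\kappa$ together with $q\ge c_0^2/8$ if $v$ is far. This gives the bound on $w_2$.
\end{proof}

\section{Proof of Theorems \ref{th:asym} and \ref{th:touch}}
\label{sec:pasym}

Put $w_b=w_0+w_2$. On $Z_1$ we have $\tau_-\ge\delta/2$, so Lemma \ref{lem:w} gives
\begin{gather}
\int_\Sp q^j|w_b|\,dv\le C\la^{-j}\qquad(0\le j\le2),\label{eq:mb}\\
\int_\Sp|w_1|\,dv\le C\la^{-1/2},\qquad\int_\Sp q|w_1|\,dv\le C\la^{-1}.\label{eq:m1}
\end{gather}
Here $j$ need not be an integer. If $n\ge3$, then $q^{-1/2}$ is integrable on $\Sp$, and
\begin{equation}\label{eq:m1half}
\int_\Sp q^{1/2}|w_1|\,dv\le C\la^{-1}.
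\end{equation}
The same bounds hold for $w_b^*=w_0^*+w_2^*$ and $w_1^*$.

\begin{proof}[Proof of Theorem \ref{th:asym}]
Since $|w|,|w^*|\le C\kappa$, Proposition \ref{prop:id} gives
\begin{equation}\label{eq:MJ}
\M=\int_ZJ(y)\,dy+O\big(\la^{n-1}\|\sigma-\tilde\sigma\|_\infty\big).
\end{equation}
It remains to expand $J(y)$ uniformly for $y\in Z$.

\emph{Moments of the beam.} Let $y\in Z_1$, $\tau=\tau_-(y,\om)$ and $z=\pi_\om v$. The hemisphere $\om\cdot v<0$ contributes exponentially small terms. On the other hemisphere we use $z$ as a coordinate. There $q\ge|z|^2/2$, and near $z=0$ we have $q=|z|^2/2+O(|z|^4)$ and $dv=(1+O(|z|^2))dz$. The functions $b$ and $\tau_-$ are Lipschitz on $Z_1\times\Sp$. Hence, near $z=0$,
\[
w_0\,dv=\kappa\Big(b(y,\om)e^{-\la\tau|z|^2/2}+O\big((|z|+\la|z|^3)e^{-\delta\la|z|^2/4}\big)\Big)dz,
\]
and the rest of the hemisphere is again exponentially small. Set $m(y)=b(y,\om)\tau^{-(n-1)/2}$. Gaussian integration and the bound on $w_2$ give
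\begin{equation}\label{eq:gauss}
\begin{gathered}
\int w_b\,dv=m+O(\la^{-1/2}),\qquad\int z\,w_b\,dv=O(\la^{-1}),\\
\int q\,w_b\,dv=\frac{(n-1)m}{2\la\tau_-(y,\om)}+O(\la^{-3/2}).
\end{gathered}
\end{equation}
The same formulas hold for $w_b^*$, with $\tau_+$ in place of $\tau_-$ and the corresponding amplitude $m^*$. By \eqref{eq:transv} the cutoffs equal $1$ at $x_\pm(y,\om)$ when $y\in Z$. Also $\pi_\om x_-(y,\om)=\pi_\om y$. Thus
\begin{equation}\label{eq:mm}
m(y)m^*(y)=\psi(\pi_\om y)\,\vartheta(y,\om),\qquad y\in Z.
\end{equation}

\emph{Proof of \eqref{eq:order0}.} Write $q'=q(v')$ and $z'=\pi_\om v'$. We have
\begin{equation}\label{eq:angle}
1-v\cdot v'=q+q'-qq'-z\cdot z'\le2(q+q').
\end{equation}
Since $|f(y,s)-f_0(y)|\le2N(1-s)$, the bounds \eqref{eq:mb}, \eqref{eq:m1} and \eqref{eq:gauss} give $J=f_0mm^*+O(\la^{-1/2})$. With \eqref{eq:MJ} and \eqref{eq:mm}, this proves \eqref{eq:order0}.

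\emph{The halo.} From now on $n\ge3$ and the kernels are $C^2$, so that $f_1$ is $C^1$. For $y\in Z_1$, we replace $k(y,v\cdot v')$ by $k(y,v\cdot\om)$ in $Kw$. The error is $O(\int\sqrt{q'}\,|w|\,dv')$, and therefore
\[
Kw(y,v)=k(y,\om\cdot v)\,m(y)+O(\la^{-1/2}).
\]
The main term is Lipschitz in $y\in Z_1$. For $y\in Z$, the points $y-rv$ in \eqref{eq:w01} belong to $Z_1$. Hence
\begin{align}
\la q\,w_1(y,v)&=\int_0^{\delta/4}\la qe^{-\la qr}\big(k(y,\om\cdot v)m(y)+O(r+\la^{-1/2})\big)dr\nonumber\\
&=k(y,\om\cdot v)\,m(y)+O\Big(\la^{-1/2}+\frac1{1+\la q}\Big).\label{eq:halo}
\end{align}
By \eqref{eq:elem}, the error in \eqref{eq:halo} is $O(\la^{-1/2})$ in $L^1(\Sp)$. The same holds for $w_1^*$, with $\tilde k$ and $m^*$.

\emph{Proof of \eqref{eq:order1}.} Fix $y\in Z$, put $G(s)=(1-s)f_1(y,s)$, and let
\[
\langle u,u^*\rangle=\iint G(v\cdot v')\,u(v')\,u^*(v)\,dv'\,dv.
\]
By \eqref{eq:f01}, $J=\langle w,w^*\rangle+O(\|f_0\|_\infty)$. We expand $\langle w,w^*\rangle$ into four terms.

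For the two beams, \eqref{eq:angle} gives
\[
G(v\cdot v')=f_1(y,1)(q+q'-z\cdot z')+O\big((q+q')^2\big).
\]
By \eqref{eq:mb} and \eqref{eq:gauss},
\begin{equation}\label{eq:bb}
\langle w_b,w_b^*\rangle=\frac{n-1}{2\la}\Big(\frac1{\tau_-}+\frac1{\tau_+}\Big)f_1(y,1)\,mm^*+O(\la^{-3/2}).
\end{equation}

For a halo and a beam, we use that $G$ is Lipschitz:
\[
|G(v\cdot v')-G(\om\cdot v')|\le C|(v-\om)\cdot v'|\le C\big(q+\sqrt{qq'}\big).
\]
By \eqref{eq:mb}--\eqref{eq:m1half}, the right-hand side integrates to $O(\la^{-3/2})$ against $|w_1(v')w_b^*(v)|$. Moreover $G(\om\cdot v')=q'f_1(y,\om\cdot v')$. Using \eqref{eq:halo} and \eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:hb}
\langle w_1,w_b^*\rangle=\frac{mm^*}\la\int_\Sp(kf_1)(y,\om\cdot v')\,dv'+O(\la^{-3/2}).
\end{equation}
By symmetry, $\langle w_b,w_1^*\rangle$ is given by the same formula with $\tilde k$ in place of $k$.

Finally, $|G(v\cdot v')|\le C(q+q')$, so \eqref{eq:m1} gives $\langle w_1,w_1^*\rangle=O(\la^{-3/2})$. Adding the four terms yields
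\[
\la J=mm^*Q+O\big(\la^{-1/2}+\la\|f_0\|_\infty\big).
\]
With \eqref{eq:MJ} and \eqref{eq:mm}, this proves \eqref{eq:order1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:touch}]
By Lemma \ref{lem:sigma}, $\sigma=\tilde\sigma$ a.e. Suppose that $h(y_0,\cdot)\ne0$. After exchanging the two media if necessary, we have $h(y_0,s)>0$ for some $s\in(-1,1)$. Put $\ell=\sqrt{2-2s}$, choose a unit vector $e\perp\eta$, and set
\[
\om=\tfrac\ell2\eta+\sqrt{1-\ell^2/4}\;e,\qquad\om'=-\tfrac\ell2\eta+\sqrt{1-\ell^2/4}\;e.
\]
Then $\om\cdot\om'=s$ and $\om-\om'=\ell\eta$. Take $a=1$, so that $w\ge w_0\ge0$ and $w^*\ge w_0^*\ge0$.

By \eqref{eq:transv}, $b(y,v)\ge c$ when $y\in Z$ and $|v-\om'|\le2c_0$. Together with \eqref{eq:mb} and \eqref{eq:m1}, this gives
\[
c\le\int w\,dv\le C,\qquad\int|v-\om'|\,w\,dv\le C\la^{-1/2}\qquad\text{on }Z.
\]
The same bounds hold for $w^*$ and $\om$. Hence
\[
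J(y)=f(y,s)\int w\,dv\int w^*dv+O\big(\la^{-1/2}\|f(y,\cdot)\|_{C^1}\big),\qquad y\in Z.
\]
It follows that $J\ge c\,\Theta$ a.e.\ in a fixed neighborhood $V$ of $y_0$, for all large $\la$. Elsewhere $|J|\le C$, and $J=0$ a.e.\ outside $Y$.

Choose $r>0$ so small that $\ell r<T-2D$ and $\eta\cdot y\le\eta\cdot y_0-2r$ on $Y\setminus V$. The integral of $\Theta$ over $V\cap\{\eta\cdot y>\eta\cdot y_0-r\}$ is positive. Thus \eqref{eq:id} gives, for large $\la$,
\begin{equation}\label{eq:lower}
e^{-\la\ell\eta\cdot y_0}\M\ge c\,e^{-\la\ell r}-Ce^{-2\la\ell r}.
\end{equation}
On the other hand, only times $t\ge T$ contribute to $\M$, and
\[
\om\cdot x-\om'\cdot x'=\ell\eta\cdot y_0+\om\cdot(x-y_0)-\om'\cdot(x'-y_0)\le\ell\eta\cdot y_0+2D.
\]
By \eqref{eq:tail}, $e^{-\la\ell\eta\cdot y_0}|\M|\le C\kappa^2e^{-\la(T-2D)}$. This contradicts \eqref{eq:lower} as $\la\to\infty$.
\end{proof}

\section{Proof of Lemma \ref{lem:ray}}
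\label{sec:pray}

Using a cutoff supported in $Z_1$ and equal to $1$ on $Z$, we extend $\varpi|_{Z\times\Sp}$ to $\R^n\times\Sp$, keeping a uniform $C^3$ bound and a uniform positive lower bound. Define
\[
PF(z,\om)=\int_\R\varpi(z+r\om,\om)F(z+r\om)\,dr,\qquad z\in\om^\perp.
\]
This function is Lipschitz in $z$. The test function $\psi(z)=(h-|z-z_0|)_+$, $0<h\le1$, gives $|PF(z_0,\om)|\le C(h+Eh^{-n})$. We may assume $E\le1$, and then
\begin{equation}\label{eq:PF}
\|PF\|_\infty\le CE^{1/(n+1)}.
\end{equation}

\emph{Small discs.} Let $\Pi$ be a two-dimensional plane, with a point $y_0\in\Pi$ taken as origin. Let $G$ be a Lipschitz function on $\Pi$ supported in $\{|y|\le2r_0\}$. For $\om=(\cos\theta,\sin\theta)$ and $\zeta=\varrho(-\sin\theta,\cos\theta)$ with $\varrho>0$, put
\[
H(\zeta)=\int_\Pi e^{-i\zeta\cdot y}\varpi(y,\om)G(y)\,dy.
\]
The $C^3$ bound gives a Fourier expansion
\[
\frac{\varpi(y,\om)}{\varpi(0,\om)}=1+\sum_{j\in\mathbb Z}e_j(y)e^{ij\theta},\qquad|e_j(y)|\le\frac{C|y|}{1+j^2}.
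\]
Thus $H/\varpi(0,\om)=\hat G+\sum_je^{ij\theta}\widehat{e_jG}$. By Plancherel's theorem, the sum has $L^2$ norm at most $Cr_0\|\hat G\|_2$. We fix $r_0$ so that $Cr_0\le1/2$. Then $\|G\|_2\le C\|H\|_2$, uniformly in $\Pi$ and $y_0$.

For fixed $\om$, $H$ is the Fourier transform of $z\mapsto PG(z,\om)$. Therefore
\[
\|H\|_2^2=\iint|H|^2\varrho\,d\varrho\,d\theta\le C\int_0^{2\pi}\|PG(\cdot,\om)\|_2\,\|\pa_zPG(\cdot,\om)\|_2\,d\theta\le C\|PG\|_\infty,
\]
where $C$ now depends on the Lipschitz constant of $G$. In two dimensions we also have $\|G\|_\infty\le C\|G\|_2^{1/2}$. Hence
\begin{equation}\label{eq:disc}
\|G\|_\infty\le C\|PG\|_\infty^{1/4}.
\end{equation}

\emph{Layer stripping.} We return to the coordinates of $\R^n$. Choose $R$ with $Z\subset B(0,R)$, and let
\[
E_j=\sup\{|F(y)|:|y|^2\ge R^2-jr_0^2\},
\]
so that $E_0=0$. Let $|y_0|^2\ge R^2-(j+1)r_0^2$. Since $n\ge3$, there is a two-dimensional plane $\Pi$ through $y_0$ that is orthogonal to $y_0$. On $\Pi$ we have $|y|^2=|y_0|^2+|y-y_0|^2$, so $|F|\le E_j$ where $|y-y_0|\ge r_0$.

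Let $G$ be the product of $F|_\Pi$ and a fixed cutoff that equals $1$ for $|y-y_0|\le r_0$ and $0$ for $|y-y_0|\ge2r_0$. Then $\|PG\|_\infty\le\|PF\|_\infty+CE_j$, and \eqref{eq:disc} gives
\[
E_{j+1}\le C\big(\|PF\|_\infty+E_j\big)^{1/4}.
\]
For $j\ge R^2/r_0^2$ we have $E_j=\|F\|_\infty$. The lemma follows from \eqref{eq:PF} after this finite number of steps.\hfill$\Box$

\section{Proof of Theorems \ref{th:main}, \ref{th:pa}, \ref{th:sep} and Corollary \ref{cor:HG}}
\label{sec:pmain}

\begin{proof}[Proof of Theorem \ref{th:main}]
We enlarge $N$, depending on $p$, so that Theorem \ref{th:asym} applies. We may assume $\ep\le1$. When $\ep=0$, the choices of $\la$ below are replaced by the limit $\la\to\infty$. By Lemma \ref{lem:sigma}, $\|\sigma-\tilde\sigma\|_\infty\le C\ep^{1/(n+1)}$.

\emph{The amplitude.} Here $f_0=\rho-\tilde\rho$. By \eqref{eq:Mbound} and \eqref{eq:order0}, for all $\om$, all test functions $\psi$ and all $\la\ge\la_1$,
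\[
\Big|\int\psi(\pi_\om y)\,\vartheta f_0\,dy\Big|\le C\big(\la^{-1/2}+\la^{n-1}\ep^{1/(n+1)}\big).
\]
With $\la=\la_1\ep^{-1/(n(n+1))}$, the right-hand side is at most $C\ep^\alpha$. The weight $\vartheta$ is bounded in $C^3(Z_1\times\Sp)$ and bounded below. Lemma \ref{lem:ray} gives
\begin{equation}\label{eq:rho}
\|f_0\|_\infty\le C\ep^{\alpha_1}\qquad\text{for some }0<\alpha_1\le\tfrac1{n+1}.
\end{equation}

\emph{The shape.} The function $r(\beta,s)=(1-p(\beta,s))/(1-s)$ is smooth on $I\times[-1,1]$, and $r(\beta,1)=\pa_sp(\beta,1)$. By \eqref{eq:mono}, $\pa_\beta r\ge0$ and $\pa_\beta r(\beta,1)\ge c$. Define
\[
F=\rho(\beta-\tilde\beta),\qquad h(y,s)=\int_0^1\pa_\beta r\big(\theta\beta(y)+(1-\theta)\tilde\beta(y),s\big)\,d\theta.
\]
Then $h\ge0$, $h(y,1)\ge c$, and
\begin{equation}\label{eq:f1F}
f_1=-\rho\,r(\beta,s)+\tilde\rho\,r(\tilde\beta,s)=-Fh-f_0\,r(\tilde\beta,s).
\end{equation}
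Outside $Z$ we have $f_0=f_1=0$, so $F=0$ there. Substituting \eqref{eq:f1F} in \eqref{eq:Q} gives $\vartheta Q=-\varpi F+O(\|f_0\|_\infty)$ on $Z$, where
\[
\varpi(y,\om)=\vartheta(y,\om)\Big[\frac{n-1}2\Big(\frac1{\tau_-}+\frac1{\tau_+}\Big)h(y,1)+\int_\Sp\big((k+\tilde k)h\big)(y,\om\cdot v)\,dv\Big].
\]
The first term in the bracket is at least $c$. The second is nonnegative and independent of $\om$. Thus $\varpi$ is bounded below and bounded in $C^3(Z_1\times\Sp)$. By \eqref{eq:Mbound}, \eqref{eq:order1} and \eqref{eq:rho},
\[
\Big|\int\psi(\pi_\om y)\,\varpi F\,dy\Big|\le C\big(\la^{-1/2}+\la^n\ep^{\alpha_1}\big).
\]
We take $\la=\la_1\ep^{-\alpha_1/(n+1)}$ and apply Lemma \ref{lem:ray} again. This gives $\|F\|_\infty\le C\ep^\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HG}]
We have $k=\rho\,p(\beta,s)$ with
\[
\rho=\frac{\sigma_s(1+g)}{4\pi(1-g)^2},\qquad\beta=\frac{2g}{(1-g)^2},\qquad p(\beta,s)=\big(1+\beta(1-s)\big)^{-3/2}.
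\]
The map $g\mapsto\beta$ has positive derivative and sends $[-g_0,g_0]$ onto a compact interval $I\subset(-\frac12,\infty)$. On this interval $p$ satisfies \eqref{eq:mono}. Since $\sigma_s/\rho$ is a smooth positive function of $\beta$,
\[
|\sigma_s-\tilde\sigma_s|+\sigma_s|g-\tilde g|\le C\big(|\rho-\tilde\rho|+\rho|\beta-\tilde\beta|\big).
\]
The result follows from Theorem \ref{th:main} and $\ep\le\mu(\pa X)\|A-\tilde A\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pa}]
Lemma \ref{lem:sigma} gives $\sigma=\tilde\sigma$ a.e. Each hypersurface $\Sigma$ of either family has an inner and an outer side. Let $[k]_\Sigma$ be the analytic extension of $k$ from the inner side minus its extension from the outer side, with $[k]_\Sigma=0$ if $\Sigma$ is not in the family of $k$. Define $[\tilde k]_\Sigma$ in the same way. The function $[f]_\Sigma=[k]_\Sigma-[\tilde k]_\Sigma$ is analytic on a connected neighborhood of $\Sigma$. We call $\Sigma$ \emph{active} if $[f]_\Sigma\not\equiv0$, and we let $\mathcal S$ be the union of the active hypersurfaces.

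Each point lies on at most one hypersurface of each family. It follows that $f$, extended by zero outside $X$, agrees a.e.\ with an analytic function on $\R^n\setminus\mathcal S$. If $\mathcal S$ is empty, then $f=0$ a.e. Suppose that it is not, and let $Y\subset Z$ be its convex hull. Since $\R^n\setminus Y$ is connected, $f=0$ a.e.\ outside $Y$.

Let $\Sigma$ be active, and let $d_\Sigma$ be the signed distance to $\Sigma$, positive inside. We can write $[f]_\Sigma=d_\Sigma^{\,j}h_\Sigma$, where $j\ge0$ and $h_\Sigma$ is analytic and does not vanish identically on $\Sigma$. The zero set of $h_\Sigma$ has surface measure zero in $\Sigma$. So does the intersection of $\Sigma$ with any other hypersurface of the two families, by analyticity and connectedness. Call these points \emph{exceptional}. The Gauss map is smooth, so the normals at exceptional points form a null subset of $\Sp$.

For almost every $\eta\in\Sp$ the support function of $Y$ is differentiable at $\eta$, and then $\eta\cdot y$ has a unique maximizer $y_0$ on $Y$. This point is extreme, so it lies on an active $\Sigma$, and $\eta$ is the outer normal of $\Sigma$ at $y_0$. We may therefore choose $\eta$ so that $y_0$ is not exceptional. Near $y_0$, the function $f$ is analytic on the outer side of $\Sigma$ and vanishes on an open part of that side. Hence, a.e.\ near $y_0$,
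\[
f=\mathbf 1_{\{d_\Sigma>0\}}\,d_\Sigma^{\,j}\,h_\Sigma,\qquad h_\Sigma(y_0,\cdot)\ne0.
\]
This contradicts Theorem \ref{th:touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sep}]
The proof of \eqref{eq:rho} uses only admissibility, the $C^3$ regularity of $\sigma$ and $\tilde\sigma$, and the Lipschitz continuity of $f_0$. It gives $\sigma=\tilde\sigma$ and $\rho=\tilde\rho$, so $f=\rho\,(p-\tilde p)$. Let $y_0$ be a point of $Y=\operatorname{supp}\rho$ farthest from the origin, and put $\eta=y_0/|y_0|$. Then $y_0$ is the unique maximizer of $\eta\cdot y$ on $Y$. Theorem \ref{th:touch} with $\Theta=\rho$ gives $p=\tilde p$.
\end{proof}

\end{document}
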